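\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tp}{\mathfrak{p}}
\newcommand{\p}{\partial}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tw}{\widetilde\omega}
\newcommand{\ts}{\widetilde\psi}
\newcommand{\les}{\lesssim}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Endpoint depletion and damping, uniformly in the viscosity]{Endpoint vorticity depletion and inviscid damping for periodic shear flows, uniformly in the viscosity}
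\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two dimensional Navier--Stokes equations on a torus, linearized at a spectrally stable shear flow $(b(y),0)$ with any finite number of non-degenerate critical points. We prove that the stream function decays like $t^{-2}$ in the supremum norm and that the vorticity is bounded by $|b'(y)|^2+t^{-1}$. Both bounds carry an enhanced dissipation factor, and the constants do not depend on the viscosity. This is the endpoint left open by Beekie, Chen and Jia. We also show that the result is sharp. The non-degeneracy and spectral conditions are necessary, the damping estimate holds in $H^s$ exactly when $s>5/2$, and quadratic depletion holds for $s>3$ but fails in $H^3$ by precisely the square root of a logarithm.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

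Let $\nu\ge0$, $\tp>0$, $\T=\R/2\pi\mathbb Z$ and $\T_\tp=\R/\tp\mathbb Z$. We study
\begin{equation}\label{NS}
\p_t\omega-\nu\Delta\omega+b(y)\p_x\omega-b''(y)\p_x\psi=0,\qquad \Delta\psi=\omega,\qquad \omega|_{t=0}=\omega_0,
\end{equation}
on $\T\times\T_\tp$. This is the vorticity equation linearized at the shear flow $(b(y),0)$, and the velocity perturbation is $(u^x,u^y)=(-\p_y\psi,\p_x\psi)$. Our aim is to find the exact pointwise decay rates that hold uniformly as $\nu\to0$, and the exact conditions under which they hold.

\subsection{Earlier results and the endpoint problem}

\subsubsection{The inviscid case}
Bouchet and Morita \cite{BM} predicted that for $\nu=0$ the vorticity is asymptotically expelled from the critical points of $b$. This \emph{vorticity depletion} was proved by Wei, Zhang and Zhao \cite{WZZ1,WZZ2}, and quantified without symmetry assumptions by Ionescu, Iyer and Jia \cite{IIJ}. The optimal pointwise bounds, $|\psi|\les t^{-2}$ and $|\omega|\les|b'|^2+t^{-1}$, are more recent. Chen, Jia, Wei and Zhang \cite{CJWZ} proved them for each Fourier mode in the case of the Kolmogorov flow, using its algebraic structure. Beekie, Chen and Jia \cite{BCJ2} then obtained them for spectrally stable $b\in C^6$ with two non-degenerate critical points and for $\omega_0\in H^4$.

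\subsubsection{The case of small viscosity}
For monotonic flows, damping estimates uniform in $\nu$ are due to Chen, Wei and Zhang \cite{CWZ} and to Jia \cite{Jia}. For passive scalars see Albritton and Beekie \cite{AB}. The work closest to ours is that of Beekie, Chen and Jia \cite{BCJ1}. For spectrally stable $b\in C^4$ with exactly two non-degenerate critical points $y_1,y_2$, and for $\gamma\in[15/8,2)$, they prove
\begin{equation}\label{old}
\begin{split}
|\psi|&\les\big(|y-y_1|^{\gamma-2}+|y-y_2|^{\gamma-2}\big)\lb t\rb^{-2}e^{-\sigma\sqrt\nu t}\|\omega_0\|_{H^3},\\
|\omega|&\les\big((|y-y_j|+\nu^{1/4})^\gamma+\lb t\rb^{-\gamma/2}\big)e^{-\sigma\sqrt\nu t}\|\omega_0\|_{H^3},
\end{split}
\end{equation}
with a small $\sigma>0$, together with bounds on the velocity. They leave open the endpoint $\gamma=2$, and suggest that $H^{5/2}$ data might suffice for the damping estimates. The endpoint matters for nonlinear problems, as explained in the introduction of \cite{CJWZ}. We answer both questions.

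\subsection{Main equations and assumptions}

Write $\Delta_k=\p_y^2-k^2$ and $S_c=\{y:\ b(y)=c,\ b'(y)=0\}$.

\begin{definition}
Let $k\ge1$ be an integer and $\Im c\ge0$. A Rayleigh mode is a nonzero bounded function $\phi\in H^1_{\rm loc}(\T_\tp\setminus S_c)$ such that
\begin{equation}\label{Ray}
\Delta_k\phi=\frac{b''\phi}{b-c-i0}\qquad\text{outside }S_c.
\end{equation}
\end{definition}

Equation \eqref{Ray} means that the ordinary differential equation holds where $b\neq c$, and that at each simple root $z$ of $b=c$,
\begin{equation}\label{jump}
\lim_{r\downarrow0}\big[\phi'(z+r)-\phi'(z-r)\big]=i\pi\,b''(z)\phi(z)/|b'(z)|.
\end{equation}

\begin{assumption}\label{As}
The critical points $y_1,\dots,y_J$ of $b$ are non-degenerate, and there are no Rayleigh modes.
\end{assumption}

Critical values may coincide, and may also be attained at regular points. At $y_j\in S_c$ the indicial exponents of \eqref{Ray} are $2$ and $-1$. So on each side of $y_j$ the bounded solutions form a one dimensional space and are $O(|y-y_j|^2)$. When $J=2$, a mode at a critical value is therefore an embedded eigenfunction, and Assumption \ref{As} is the spectral assumption of \cite{BCJ1}. Examples with any even $J$ are given in Lemma \ref{example}.

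By complex conjugation it suffices to consider Fourier modes $k\geq1$ in $x$. For $\omega_0=e^{ikx}f(y)$ put
\[
\ep=\nu/k,\qquad \tau=kt,\qquad L=i\ep\p_y^2+b-b''\Delta_k^{-1}.
\]
Then $\omega=e^{ikx-\nu k^2t}\,\tw(\tau,y)$, where $\tw(\tau)=e^{-i\tau L}f$. We write $\ts=\Delta_k^{-1}\tw$. The \emph{spectral density functions} $\omega_c=(L-c)^{-1}f$ and $\psi_c=\Delta_k^{-1}\omega_c$ solve the Orr--Sommerfeld equation
\begin{equation}\label{OS}
P_c\psi_c:=A_c\Delta_k\psi_c-b''\psi_c=f,\qquad A_c:=i\ep\p_y^2+b-c .
\end{equation}
For large $\Im c$ we have $\omega_c=i\int_0^\infty e^{ic\tau}\tw(\tau)\,d\tau$.

\subsection{Main results}
Set $\sigma_*=\frac52\min_j|b''(y_j)|^{1/2}$.

\begin{theorem}\label{main}
Let $b\in C^{4,\theta}(\T_\tp)$, $0<\theta<1$, satisfy Assumption \ref{As}, and let $0\le\sigma<\sigma_*$. There is $\nu_0>0$ such that the following bounds hold for $0\le\nu\le\nu_0$, all $(t,x,y)$, and all solutions of \eqref{NS} with $\int_\T\omega_0\,dx\equiv0$.

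(i) Inviscid damping. For $s>5/2$,
\begin{align}
|\psi|+|u^y|&\les\lb t\rb^{-2}e^{-\sigma\sqrt\nu t}\|\omega_0\|_{H^s},\label{T1}\\
|u^x|&\les\big(|b'(y)|\lb t\rb^{-1}+\lb t\rb^{-3/2}\big)e^{-\sigma\sqrt\nu t}\|\omega_0\|_{H^s}.\label{T2}
\end{align}

(ii) Vorticity depletion. For $s>3$ and $N\ge0$,
\begin{equation}\label{T3}
|\omega|\les\bigg(\frac{|b'(y)|^2}{\lb\nu|b'(y)|^2t^3\rb^{N}}+\frac1{\lb t\rb}\bigg)e^{-\sigma\sqrt\nu t}\|\omega_0\|_{H^s}.
\end{equation}
For $s=3$ the same bound holds with the first term multiplied by $\log^{1/2}(2+1/|b'(y)|)$.

The implied constants depend only on $b,\theta,\sigma,s$ and $N$.
\end{theorem}

\begin{theorem}[Optimality]\label{sharp}
(a) If $b\in C^{4,\theta}$, and \eqref{T1} and \eqref{T3} hold for $\nu=0$, some $s$ and all smooth data, then $b$ satisfies Assumption \ref{As}.

(b) Let $b$ be as in Theorem \ref{main}. For every $\nu_0>0$, the bound \eqref{T1} becomes false if $s=5/2$, or if $\sigma=\sigma_*$, or if $\lb t\rb^{-2}$ is replaced by a function that is $o(t^{-2})$.

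(c) Let $b$ be as in Theorem \ref{main} and $\nu=0$. The factor $|b'|^2$ in the numerator of \eqref{T3} cannot be replaced by $o(|b'|^2)$, even for smooth data. Moreover, there are points $z\to y_j$, and data depending on $z$ with $\|\omega_0\|_{H^3}=1$, such that
\[
\lim_{t\to\infty}\sup_x|\omega(t,x,z)|\gtrsim|b'(z)|^2\log^{1/2}(1/|b'(z)|).
\]

(d) If $\tp>2\pi$, there are $b\in C^4$ satisfying Assumption \ref{As} with $J=2$, and smooth data, for which the bounds $|\psi|\les\lb t\rb^{-2}$ and $|\omega|\les|b'|^2+\lb t\rb^{-1}$ do not both hold at $\nu=0$.
\end{theorem}

We add some comments.
\begin{enumerate}
\item For $H^3$ data, the first bound in \eqref{old} thus holds with $\gamma=2$. The second is false with $\gamma=2$, and Theorem \ref{main}(ii) is its sharp replacement. It implies the bound for every $\gamma<2$, without the term $\nu^{1/4}$.
\item We assume $b\in C^{4,\theta}$, whereas \cite{BCJ1} assumes $b\in C^4$. By Theorem \ref{sharp}(d), $C^4$ is not enough at the endpoint.
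\item For $\nu=0$ we obtain the pointwise damping and depletion rates of \cite{BCJ2} for any $J$, with $C^6$ and $H^4$ lowered to the sharp thresholds. We do not treat the derivatives of the profile, which are also estimated there.
\item Taking $N=1$ gives $\|\omega(t)\|_{L^\infty}\les(\lb\nu t^3\rb^{-1}+\lb t\rb^{-1})e^{-\sigma\sqrt\nu t}\|\omega_0\|_{H^s}$. So the vorticity starts to decay everywhere at time $\nu^{-1/3}$. The factor $\lb\nu t^3\rb^{-1}$ was found for the Kolmogorov flow in \cite{CJWZ}.
\item The constant $5/2$ in $\sigma_*$ is that of the classical centre modes of a parabolic profile, which go back to Pekeris \cite{Pek}.
\end{enumerate}

\subsection{Main ideas of the proof}
Several ingredients come from \cite{BCJ1} and its predecessors \cite{WZZ1,IIJ,Jia}. These are the weights adapted to the critical points, the comparison of $A_c^{-1}$ with a multiplication operator, the limiting absorption principle proved by blow-up to a parabolic profile, and the ``good derivative'' $\p_c+(b')^{-1}\p_y$. We prove all the estimates that we use.

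The endpoint is hard because the weight $y^2$ is resonant for $\p_y^2-2/y^2$, which is the model operator near a critical point. This has two consequences.

First, $\psi_c$ contains a logarithm, as discussed in \cite{BCJ2} and in the work of Bian and Grenier cited there. In \cite{BCJ2} it cancels between the limits of the resolvent from the two sides of the real axis. For $\nu>0$ only one side is available. We instead put the logarithm into an explicit corrector that is \emph{affine in $c$}. The corrector does not contribute to $\p_c^2\psi_c$, which is all that we need.

Second, the blown-up equation has solutions of quadratic growth, so the compactness argument no longer leads directly to a contradiction. We exclude these solutions by showing that $\psi/y^2$ is almost constant across all scales between the inner and outer regions.

The quadratic weight is needed only once, since derivatives in $c$ can be estimated with the constant weight. To work at low regularity, we conjugate the equation by the flow of the good derivative. We also measure functions by a size condition and a cancellation condition, as one does for singular integral kernels.

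\subsection{Notations and conventions}
Fix $\sigma\in[0,\sigma_*)$ and a cutoff $\chi\in C_c^\infty(-1,1)$ with $\chi=1$ on $[-\frac12,\frac12]$. Except where stated otherwise,
\begin{equation}\label{range}
0<\nu\le\nu_0,\qquad k\ge1,\qquad \Im c\ge-\alpha,\qquad\alpha:=(\sigma k^{-1/2}+\sigma_0)\sqrt\ep\le1.
\end{equation}
The constants $\nu_0,\sigma_0\in(0,1)$ are chosen in Proposition \ref{LAP}, and the bounds preceding it do not depend on them. Implied constants never depend on $\nu,k,c$. Define
\begin{gather*}
\rho=\big(|b'|^4+|b-c|^2+\ep\big)^{1/4},\qquad\rho_k=\min(\rho,1/k),\qquad m=|b-c|+\ep^{1/3}\rho^{2/3},\\
\delta_j=\rho(y_j),\qquad\delta=\min_j\delta_j,\qquad\Gamma=m^{-1}+\delta^{-2}.
\end{gather*}
Directly from the definitions,
\begin{equation}\label{wts}
\sqrt\ep\le m\le2\rho^2,\quad \ep\rho^2\le m^3,\quad\rho^2\les|b'|^2+m,\quad|\rho'|\les1,\quad|m'|\les\rho,\quad\ep^{1/4}\le\delta\les\rho.
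\end{equation}
Near $y_j$ we have $\rho\approx|y-y_j|+\delta_j$. Both $m$ and $\delta^2$ are uniformly Lipschitz in $c$. When working near $y_j$ we translate $y$, and subtract a constant from $b$ and $c$, so that $y_j=0$ and $b(0)=0$. We then write $\beta=b''(0)$.

For $\Im c\ge-1$ and large $|c|$, the convolution kernel of $(i\ep\p_y^2-c)^{-1}$ has $L^1$ norm $O(1/|c|)$. By a Neumann series we can fix $C_0$ so that
\begin{equation}\label{large}
\|(L-c)^{-1}\|_{L^\infty\to L^\infty}\les|c|^{-1},\qquad m\approx\rho^2\approx\delta^2\approx|c|\qquad\text{for }|c|\ge C_0/2.
\end{equation}

\subsection{Organization of the paper}
Section \ref{sAiry} contains the bounds on $A_c$ and the function spaces. In Section \ref{sSDF} we state the limiting absorption principle and estimate the spectral density functions. Theorem \ref{main} is proved in Section \ref{sMain}, the limiting absorption principle in Sections \ref{sL1} and \ref{sL2}, and Theorem \ref{sharp} in Section \ref{sSharp}.

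\section{Bounds on the generalized Airy operator and applications}\label{sAiry}

\subsection{A weighted estimate}
The next lemma replaces the kernel bounds of \cite{Jia,BCJ1,AB}.

\begin{lemma}\label{Airy}
Let $w$ be a positive linear combination of finitely many products of powers of $\rho$, $\rho_k$ and $m$. With a constant that depends on $w$ only through the exponents,
\begin{equation}\label{Airy1}
\|m\Omega/w\|_\infty+\|\sqrt{\ep m}\,\Omega'/w\|_\infty\les\|A_c\Omega/w\|_\infty+\sqrt\ep\,\|\Omega/w\|_\infty,\qquad\Omega\in W^{2,\infty}(\T_\tp).
\end{equation}
The last norm may be restricted to $\{m\le K_1\sqrt\ep\}$ for a large constant $K_1$. In particular it may be omitted if $\Im c\ge K_1\sqrt\ep$.
\end{lemma}

\begin{proof}
Let $h=(\ep/m)^{1/2}$. By \eqref{wts} we have $h\le\min\rho$, $h\rho\le m$ and $h^2\le m$. Hence
\begin{equation}\label{temp}
v(y)\les v(y_0)\big(1+|y-y_0|/h(y_0)\big)^2\qquad\text{for }v\in\{\rho^{\pm1},\rho_k^{\pm1},m^{\pm1}\}.
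\end{equation}
For $v=1/m$ we used here that $m(y)\le m(y_0)$ implies $h(y)\ge h(y_0)$.

Suppose that the bound on $m\Omega/w$ fails. Then there is a sequence along which $\|m\Omega/w\|_\infty=1$, attained at points $y_0$, while the right side of \eqref{Airy1} tends to zero. In particular $\sqrt\ep/m(y_0)\to0$. Evaluate $h,m,w,\rho$ at $y_0$ and put $W(x)=m\Omega(y_0+hx)/w$. By \eqref{temp} and the equation, a subsequence converges locally uniformly to a polynomially bounded solution of
\[
iW''+(\beta_1x+\beta_0)W=0,\qquad|W(0)|=1 .
\]
Here $\beta_1=\lim hb'(y_0)/m$ is real, and $\beta_0=\lim(b(y_0)-c)/m$ has $\Im\beta_0\le0$. If $\beta_0=0$, then $m^3/(\ep\rho^2)\to1$ and $|b'(y_0)|/\rho\to1$, so $|\beta_1|=1$.

If $\beta_1\ne0$, then $\widehat W$ is a multiple of $\exp((\xi^3/3+i\beta_0\xi)/\beta_1)$, which is not tempered. If $\beta_1=0$, the symbol $\beta_0-i\xi^2$ has no real zero. In both cases $W=0$, a contradiction.

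The bound on $\Omega'$ follows by interpolation on intervals of length $h$. On $\{m>K_1\sqrt\ep\}$ the last term of \eqref{Airy1} is absorbed by the left side.
\end{proof}

\subsection{Critical layers and function spaces}
In the rest of this section $|c|\le C_0$, so that $\rho\les1$. A \emph{critical layer} is a point $z$ with $b(z)=\Re c$ and $|b'(z)|\ge\rho(z)/2$. There are at most $J$ of them. Put $q_z(y)=b'(z)(y-z)-im(z)$.

Fix a small $r_0>0$. Then $\rho\approx\rho(y_0)$ on every interval $|y-y_0|\le r_0\rho(y_0)$, and at a critical layer
\begin{equation}\label{layer}
|b'|\approx\rho,\quad|q_z|\approx m,\quad|b-c-q_z|\les m(z)+|y-z|^2\qquad\text{for }|y-z|\le r_0\rho(z).
\end{equation}
In particular the intervals $I_z=\{|y-z|\le r_0\rho_k(z)\}$ are disjoint. Set
\begin{equation}\label{ell}
\ell=\min(m/\rho,\rho_k),\qquad\Lambda=1+\log(\rho_k/\ell),\qquad\text{so that}\quad\Lambda\le\rho_k/\ell\le2\rho^2/m .
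\end{equation}
If $m(y)\ll\rho(y)^2$, then $|b'(y)|/\rho(y)$ is close to $1$ and there is a critical layer within distance $O(m/\rho)$ of $y$. Thus $\ell\approx\rho_k$ outside the intervals $I_z$, and $\ell\gtrsim|y-z|$ on $I_z$.

Every $y_0$ is the endpoint of an interval of length $\approx\rho_k(y_0)$ on which $\ell(y)\gtrsim\ell(y_0)+|y-y_0|$: if a layer is nearby, move away from it. Integrating $U''$ on this interval gives, for any product $v$ of powers of $\rho$ and $\rho_k$,
\begin{equation}\label{grad}
|U|\le v\rho_k\ \text{ and }\ |U''|\le v/\ell\quad\Longrightarrow\quad|U'|\les v\Lambda .
\end{equation}
We also note that $\int_{I_z}\Lambda^2\les\rho_k(z)$.

For $w\in\{1,\rho_k^2\}$ define
\begin{align*}
\|G\|_{Z_w}&=\Big\|\frac{\rho\ell\, G}w\Big\|_\infty+\sup_{z,r}\frac{\rho(z)}{w(z)}\Big|\int_{z-r}^{z+r}G\,dy\Big|,\\
\|F\|_{Y_w}&=\Big\|\frac Fw\Big\|_\infty+\sup_{z,r}\frac{\rho(z)}{w(z)}\Big|\int_{z-r}^{z+r}\frac F{q_z}\,dy\Big|,\\
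\|(U,\Omega)\|_{X_w}&=\Big\|\frac{\rho U}{\rho_kw}\Big\|_\infty+\Big\|\frac{m\Omega}w\Big\|_\infty+\|U''\|_{Z_w}+\|\ep\Omega''\|_{Y_w}.
\end{align*}
The suprema are over critical layers $z$ and $0<r\le r_0\rho_k(z)$. For fixed parameters the first two norms are equivalent to that of $L^\infty$, and the third to that of $(W^{2,\infty})^2$.

\begin{lemma}\label{spaces}
(a) Let $\eta>0$ and $v=w_2/w_1$. Suppose that $|p|\le v$, and that $|p(y)-p(z)|\le v(z)(|y-z|/\rho_k(z))^\eta$ on each $I_z$. Then multiplication by $p$ is uniformly bounded from $Z_{w_1}$ to $Z_{w_2}$ and from $Y_{w_1}$ to $Y_{w_2}$. If $w_1=1$, then also $\|p\|_{Y_{w_2}}\les1$.

(b) Let $\|(U,\Omega)\|_{X_w}\le1$, and let $E$ be a set on which $m\gtrsim\rho^2$. Then
\begin{gather*}
|U'|\les w\Lambda/\rho,\qquad|\Omega'|\les w/\sqrt{\ep m},\\
\|U'/\rho\|_{Z_w}+\|U\|_{Y_w}+\|\ep\Omega'/\rho\|_{Y_w}+\|\mathbf 1_E\,\rho^2\Omega\|_{Y_w}\les1 .
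\end{gather*}
\end{lemma}

\begin{proof}
(a) On $I_z$ write $p=p(z)+(p-p(z))$. For $G$ and $F$ of norm one, both $|G|$ and $|F/q_z|$ are $\les w_1/(\rho|y-z|)$ there, so the second part gives absolutely convergent integrals. For the last claim, $\|1\|_{Y_1}\les1$ because $|\int_{z-r}^{z+r}q_z^{-1}|\le\pi/|b'(z)|$.

(b) The pointwise bounds follow from \eqref{grad} and from interpolation as in Lemma \ref{Airy}. The first of them bounds $U'/\rho$ in $Z_w$. It also shows that $p=U$ satisfies the hypothesis of (a), up to a constant, with $v=w$ and $\eta=1/2$. The last two functions are $O(wm/\rho^2)$ by \eqref{wts}, and every such function is bounded in $Y_w$.
\end{proof}

\subsection{An a priori estimate}
We write the Orr--Sommerfeld operator as the system
\[
\cP(U,\Omega)=(\Delta_kU-\Omega,\ A_c\Omega-b''U).
\]

\begin{lemma}\label{apriori}
Let $w\in\{1,\rho_k^2\}$, $\cP(U,\Omega)=(G,F)$ and
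\[
M=\|G\|_{Z_w}+\|F\|_{Y_w}+\big\|(|U|+\sqrt\ep\,|\Omega|)/w\big\|_\infty .
\]
Then $\|(U,\Omega)\|_{X_w}\les M$. Moreover, let $z$ be a critical layer, $h=m(z)/\rho(z)$, $R\ge0$, $r\le r_0\rho_k(z)$ and $D=\{Rh\le|y-z|\le r\}$. Then
\begin{equation}\label{cancel}
\Big|\int_D\frac{\ep\Omega''}{q_z}\Big|+\Big|\int_D\Big(\Omega-\frac{F+b''U}{q_z}\Big)\Big|\les M\frac{w(z)}{\rho(z)}\Big(\frac1{1+R}+\frac r{\rho(z)}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Take $M=1$. Lemma \ref{Airy} and the equation give $m|\Omega|+\sqrt{\ep m}|\Omega'|+\ep|\Omega''|\les w$. Hence $|U''|\les w/(\rho_k\ell)$, and \eqref{grad} gives $|U'|\les w\Lambda/\rho_k$. By Lemma \ref{spaces}(a) with $\eta=1/2$, we get $\|b''U\|_{Y_w}\les1$.

On $I_z$ we use the identities
\[
\Omega-\frac{F+b''U}{q_z}=-\frac{b-c-q_z}{q_z}\,\Omega-\frac{i\ep\Omega''}{q_z},\qquad
\frac{\ep\Omega''}{q_z}=\Big(\frac{\ep\Omega'}{q_z}\Big)'+\frac{\ep b'(z)\Omega'}{q_z^2}.
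\]
With $x=(y-z)/h$ we have $m\approx m(z)\lb x\rb$. So \eqref{wts} and \eqref{layer} yield
\[
\Big|\frac{\ep\Omega'}{q_z}\Big|\les\frac w\rho\lb x\rb^{-3/2},\qquad
\Big|\frac{\ep b'(z)\Omega'}{q_z^2}\Big|+\Big|\frac{b-c-q_z}{q_z}\,\Omega\Big|\les\frac w\rho\Big(\frac1{h\lb x\rb^{2}}+\frac1\rho\Big).
\]
This proves \eqref{cancel}. Taking $R=0$ gives $\|\Omega\|_{Z_w}+\|\ep\Omega''\|_{Y_w}\les1$, and hence $\|\Delta_kU\|_{Z_w}\les1$.

It remains to show that $|U|\les w\rho_k/\rho$, since this also gives $\|k^2U\|_{Z_w}\les1$. Only points $y_0$ with $k\rho(y_0)>1$ need an argument. Evaluate the weights at $y_0$ and put
\[
K(y)=-\frac1{2k}e^{-k|y-y_0|}\chi\Big(\frac{y-y_0}{r_0\rho}\Big).
\]
The distribution $\Delta_kK$ differs from the Dirac mass at $y_0$ by a function of $L^1$ norm $\les(k\rho)^{-1}$. Thus $U(y_0)=\int K\Delta_kU+O(w/(k\rho))$. Outside the intervals $I_z$ we use $|\Delta_kU|\les kw/\rho$ and $\|K\|_1\les k^{-2}$. On $I_z$ we write $K=K(z)+O(|y-z|)$, and use $|K(z)|\les1/k$ with the cancellation condition. Each contribution is $O(w/(k\rho))$.
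\end{proof}

\section{The limiting absorption principle and bounds on the spectral density functions}\label{sSDF}

\subsection{The limiting absorption principle}

\begin{proposition}\label{LAP}
There are $\nu_0,\sigma_0>0$ such that the following bounds hold under \eqref{range}, for $|c|\le C_0$ and $V\in(W^{2,\infty})^2$.

(i) $\|V\|_{X_1}\les\|\cP V\|_{Z_1\times Y_1}$.

(ii) If $\cP V=(0,F)$, then
\[
\|V\|_{X_{\rho_k^2}}\les\|F\|_{Y_{\rho_k^2}}+\int_{\{k\rho\le1\}}|F|\rho^{-3}\,dy .
\]
\end{proposition}

The proof is in Sections \ref{sL1} and \ref{sL2}. The operator $\cP:(W^{2,\infty})^2\to(L^\infty)^2$ is Fredholm of index zero, so (i) shows that it is invertible. Together with \eqref{large}, this shows that $L$ has no spectrum in $\Im c\ge-\alpha$.

\subsection{Main bounds on the spectral density functions}
Put $\eta=\theta/2$ and
\[
\|f\|_{(k)}=k^2\|f\|_\infty+k\|f'\|_\infty+\|f''\|_\infty+k^{-\theta}[f'']_{C^\theta}.
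\]

\begin{proposition}\label{SDF}
Assume \eqref{range} and $\|f\|_{(k)}\le1$. Then
\begin{equation}\label{S1}
|\p_c^2\psi_c|\les\Gamma,\qquad|\p_y\p_c^2\psi_c|\les\frac{\rho\,\Gamma}m,\qquad|\p_c^2\omega_c|\les\frac{\rho_k^2}{m^3}+\frac\Gamma m .
\end{equation}
There is a constant $r_1>0$ such that for real $\lambda$, at every point where $|\lambda|\Gamma\le r_1$,
\begin{equation}\label{S2}
|\p_c^2\psi_{c+\lambda}-\p_c^2\psi_c|\les\Gamma\,(k|\lambda|\Gamma)^\eta .
\end{equation}
\end{proposition}

\begin{proof}
For $|c|\ge C_0$ this follows from \eqref{large} and $\p_c^n\omega_c=n!(L-c)^{-n-1}f$. So fix $|c|\le C_0$. All weights and norms below are those attached to $c$. We vary the spectral parameter as $c+\lambda$, with $\lambda$ real and $|\lambda|\le r_1\delta^2$.

We say that a function of $(y,\lambda)$ has \emph{size $v$ in $C^{n,\theta}$ at scales $(h_1,h_2)$} if the following holds for every $y_0$. On $|y-y_0|\le r_0h_1(y_0)$, its $C^{n,\theta}$ norm in the variables $(y/h_1(y_0),\lambda/h_2(y_0))$ is $\les v(y_0)$.

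\smallskip
{\bf Step 1: removal of the logarithm.} For each $j$ with $k\delta_j\le1$, use the coordinates at $y_j$ and set
\[
g_j=\chi(ky/r_0)\big(e_0+e_1y+e_2Q\cL\big),\qquad Q=y^2-\frac{2(c+\lambda)}\beta,\qquad\cL=\log\big(k^2(y^2+\delta_j^2)\big).
\]
The constants $e_n$ will not depend on $\lambda$. On the support of $g_j$ we have $\rho\approx\rho_k$ and $|c+\lambda|\les\delta_j^2$.

Choose $e_0=O(k^{-2})$ and $e_1=O(k^{-1})$ so that $f+b''(e_0+e_1y)$ and its derivative vanish at $0$. For $|y|\le r_0/k$, Taylor's formula gives
\[
f-P_{c+\lambda}(e_0+e_1y)=f+\big(b''+k^2(b-c-\lambda)\big)(e_0+e_1y)=f_2y^2+O\big(\delta_j^2+\rho^2(k\rho)^\theta\big),
\]
with $f_2=O(1)$ independent of $\lambda$. Next, put $T=4y\cL'+Q\cL''=6+O(\delta_j^2/\rho^2)$. Then $(Q\cL)''=2\cL+T$, and
\begin{equation}\label{PQL}
\begin{split}
P_{c+\lambda}(Q\cL)={}&(b-c-\lambda)T+i\ep\big(2\cL''+T''-k^2T\big)\\
&+\cL\,\big[2(b-c-\lambda)-b''Q-k^2(b-c-\lambda)Q-2i\ep k^2\big].
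\end{split}
\end{equation}
We have
\[
2(b-c-\lambda)-b''Q=(2b-b''y^2)+2(c+\lambda)(b''/\beta-1).
\]
Hence the square bracket in \eqref{PQL} has size $k\rho^3$ in $C^{2,\theta}$ at scales $(\rho,\rho^2)$. Since $k\rho|\cL|\les(k\rho)^\theta$ and $\ep\le\delta_j^4$, it follows that
\[
P_{c+\lambda}(Q\cL)=3\beta y^2+O\big(\delta_j^2+\rho^2(k\rho)^\theta\big).
\]
We take $e_2=f_2/(3\beta)$ and define
\[
g=\sum_jg_j,\qquad\psi^*=\psi_{c+\lambda}-g,\qquad\omega^*=\Delta_k\psi^*,\qquad F=P_{c+\lambda}\psi^*=f-P_{c+\lambda}g .
\]
Where one of the cutoffs equals $1$, we have shown that $|F|\les\delta_j^2+\rho^2(k\rho)^\theta$. Elsewhere $\rho_k\approx1/k$, and $\cL=O(1)$ on the support of $g$. The set $\{k\rho\le1\}$ has measure $O(1/k)$. The formulas above therefore give
\begin{equation}\label{Fbd}
F\text{ has size $\rho_k^2$ in $C^{2,\theta}$ at scales }(\rho_k,\rho^2),\qquad\int_{\{k\rho\le1\}}|F|\rho^{-3}dy\les1 .
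\end{equation}
Let $V_0=(\psi^*,\omega^*)|_{\lambda=0}$. By Lemma \ref{spaces}(a) and Proposition \ref{LAP}(ii),
\begin{equation}\label{V0}
\|V_0\|_{X_{\rho_k^2}}\les1 .
\end{equation}
Since $g$ is affine in $\lambda$, we have $\p_\lambda^2\psi^*=\p_c^2\psi_{c+\lambda}$ and $\p_\lambda^2\omega^*=\p_c^2\omega_{c+\lambda}$.

\smallskip
{\bf Step 2: freezing the critical layers.} Let $\zeta$ be smooth, with $\zeta=0$ on $[0,\frac14]$ and $\zeta=1$ on $[\frac12,1]$. Put
\[
a(y)=\zeta(|b'|^4/\rho^4)/b' .
\]
Then $a$ has size $1/\rho$ in $C^{3,\theta}$ at scale $\rho$. Let $\Phi_\lambda$ be the flow of $a\p_y$, so that $|\Phi_\lambda(y)-y|\les|\lambda|/\rho\ll\rho$ if $r_1$ is small. Set
\[
V_\lambda=(U_\lambda,\Omega_\lambda)=(\psi^*,\omega^*)\circ\Phi_\lambda,\qquad F_\lambda=F\circ\Phi_\lambda .
\]
Then $\cP_\lambda V_\lambda=(0,F_\lambda)$, where
\begin{gather*}
(\cP_\lambda-\cP)(U,\Omega)=\big(p_1U''+p_2U',\ \ i\ep(p_1\Omega''+p_2\Omega')+p_3\Omega-p_4U\big),\\
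p_1=(\Phi_\lambda')^{-2}-1,\quad p_2=-\Phi_\lambda''(\Phi_\lambda')^{-3},\quad p_3=b\circ\Phi_\lambda-b-\lambda,\quad p_4=b''\circ\Phi_\lambda-b''.
\end{gather*}
These coefficients vanish at $\lambda=0$, and
\[
\log\Phi_\lambda'=\int_0^\lambda a'\circ\Phi_r\,dr,\qquad\frac{\Phi_\lambda''}{\Phi_\lambda'}=\int_0^\lambda(a''\circ\Phi_r)\Phi_r'\,dr,\qquad p_3=\int_0^\lambda(ab'-1)\circ\Phi_r\,dr .
\]
So for $p\in\{p_1,\rho p_2,\rho^{-2}p_3,p_4\}$ and $n=1,2$, the function $\p_\lambda^np$ has size $\rho^{-2n}$ in $C^{0,\theta}$ at scales $(\rho,\rho^2)$. Where $ab'\ne1$ we have $m\ge\rho^2/2$, so $p_3$ is supported where $m\gtrsim\rho^2$. By \eqref{Fbd}, $F_\lambda$ has size $\rho_k^2$ in $C^{2,\theta}$ at scales $(\rho_k,\rho\rho_k)$. Note that $\rho\rho_k\gtrsim\delta^2/k$.

A $C^\theta$ function of two variables is a $C^\eta$ function of one of them with values in $C^\eta$ of the other. Lemma \ref{spaces} therefore gives, for $n=1,2$,
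\[
\|\p_\lambda^n\cP_\lambda\|_{X_1\to Z_1\times Y_1}\les\delta^{-2n},\qquad
\|\p_\lambda^n\cP_\lambda\|_{X_{\rho_k^2}\to Z_1\times Y_1}+\|\p_\lambda^nF_\lambda\|_{Y_1}\les\delta^{2-2n}.
\]
The increments of the second derivatives between $0$ and $\lambda$ obey the same bounds with the extra factor $(k|\lambda|/\delta^2)^\eta$.

By Proposition \ref{LAP}(i) and a Neumann series, $\cP_\lambda^{-1}:Z_1\times Y_1\to X_1$ is uniformly bounded if $r_1$ is small. Now write
\[
V_\lambda-V_0=\cP_\lambda^{-1}\big[(0,F_\lambda)-\cP_\lambda V_0\big].
\]
The bracket vanishes at $\lambda=0$. By \eqref{V0}, its $n$-th derivative has norm $\les\delta^{2-2n}$ in $Z_1\times Y_1$ for $n=0,1,2$. Denoting $\p_\lambda$ by a dot, we obtain from the product rule
\begin{equation}\label{Vl}
\|\dot V_\lambda\|_{X_1}+\delta^2\|\ddot V_\lambda\|_{X_1}\les1,\qquad\delta^2\|\ddot V_\lambda-\ddot V_0\|_{X_1}\les(k|\lambda|/\delta^2)^\eta .
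\end{equation}

\smallskip
{\bf Step 3: proof of \eqref{S1}.} Since $a\Phi_\lambda'=a\circ\Phi_\lambda$, we have $(\p_\lambda^n\psi^*)\circ\Phi_\lambda=(\p_\lambda-a\p_y)^nU_\lambda$. In particular
\begin{equation}\label{chain}
(\p_c^2\psi_{c+\lambda})\circ\Phi_\lambda=\ddot U_\lambda-2a\dot U_\lambda'+aa'U_\lambda'+a^2U_\lambda''.
\end{equation}
The same identities hold for $\omega^*$ and $\Omega_\lambda$. Take $\lambda=0$. From \eqref{V0}, \eqref{Vl}, \eqref{ell} and Lemma \ref{spaces}(b) we get
\[
|\omega^*|\les\rho_k^2/m,\qquad|\p_\lambda\psi^*|\les1+\rho_k^2/m,\qquad|\p_\lambda^2\psi^*|\les\Gamma .
\]
On $\{m\le K_1\sqrt\ep\}$ we have $m\approx\rho^2\approx\delta^2\approx\sqrt\ep$. On that set the same bounds give $|\p_\lambda^n\omega^*|\les\ep^{-n/2}$ for $n=1,2$. We can thus apply Lemma \ref{Airy} to
\[
A_c\p_\lambda^n\omega^*=n\,\p_\lambda^{n-1}\omega^*+\p_\lambda^nF+b''\p_\lambda^n\psi^* ,
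\]
first with $n=1$ and $w=1+\rho_k^2/m$, then with $n=2$ and $w=\Gamma+\rho_k^2/m^2$. This gives the third bound in \eqref{S1}.

For the second bound we use
\[
|U'(y_0)|\les r^{-1}\sup_{|y-y_0|\le r}|U|+r\sup_{|y-y_0|\le r}|\Delta_kU| .
\]
This holds uniformly in $k$, by the maximum principle applied to the odd part of $U$ about $y_0$. Take $U=\p_c^2\psi_c$, and let $r$ be a small multiple of $m/\rho$.

\smallskip
{\bf Step 4: proof of \eqref{S2}.} Let $|\lambda|\Gamma(y)\le r_1$. On the segment from $y$ to $\Phi_\lambda(y)$, the weights attached to $c+\lambda$ are comparable to those attached to $c$ at $y$. If $k|\lambda|\Gamma\ge1$, then \eqref{S2} follows from \eqref{S1}.

Otherwise, compare \eqref{chain} at $\lambda$ and at $0$. By \eqref{Vl}, the first term changes by $O(\Gamma(k|\lambda|\Gamma)^\eta)$. By \eqref{Vl} and \eqref{ell}, the other terms change by
\[
O\Big(\frac{|\lambda|\Lambda}{\delta^2\rho^2}+\frac{|\lambda|}{\rho^3\ell}\Big)=O(k|\lambda|\Gamma^2).
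\]
Finally, by the second bound in \eqref{S1}, replacing $\Phi_\lambda(y)$ by $y$ on the left of \eqref{chain} costs $O(|\lambda|\Gamma^2)$.
\end{proof}

\section{Proof of the main theorem}\label{sMain}

\subsection{A single Fourier mode}
Let $\nu>0$, $\|f\|_{(k)}\le1$, $\tau>0$ and $B=\min(|b'|,1/k)$. We invert the Laplace transform of $\tau^2\tw$ and shift the contour, which is allowed by \eqref{large} and Proposition \ref{LAP}. This gives
\[
\tw(\tau)=-\frac1{2\pi i\,\tau^2}\int_{\Im c=K/\tau-\alpha}e^{-ic\tau}\,\p_c^2\omega_c\,dc,
\]
and the same formula for $\ts$. Here $K$ is a large constant. On the contour $|\Im c|+\sqrt\ep\gtrsim K/\tau$. Therefore
\[
m\gtrsim|\Re c-b(y)|+K/\tau,\qquad\delta^2\gtrsim\min_j|\Re c-b(y_j)|+K/\tau .
\]
Fix $K$ so that $\pi\Gamma/\tau\le r_1$. Then $|e^{-ic\tau}|\les e^{-\alpha\tau}$, and $\int\Gamma^p\,|dc|\les_p\tau^{p-1}$ for $p>1$.

Translating $c$ by $\pi/\tau$ changes the sign of $e^{-ic\tau}$. So \eqref{S2} yields
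\begin{equation}\label{M1}
|\ts|\les\frac{e^{-\alpha\tau}}{\tau^2}\int|\p_c^2\psi_{c+\pi/\tau}-\p_c^2\psi_c|\,|dc|\les k^\eta\tau^{-2}e^{-\alpha\tau}.
\end{equation}
By \eqref{wts} we have $\rho_k^2\les B^2+m$. Hence \eqref{S1} gives $|\p_y\p_c^2\psi_c|\les|b'|\Gamma^2+\Gamma^{3/2}$ and $|\p_c^2\omega_c|\les B^2\Gamma^3+\Gamma^2$. Integrating,
\begin{equation}\label{M2}
|\p_y\ts|\les\big(|b'|\tau^{-1}+\tau^{-3/2}\big)e^{-\alpha\tau},\qquad|\tw|\les\big(B^2+\tau^{-1}\big)e^{-\alpha\tau}.
\end{equation}

\subsection{Local enhanced dissipation}
Let $S(r)=\exp(r(\ep\p_y^2-ib))$, which is a contraction on $L^\infty$. Put $T=\min(\tau/2,\ep^{-1/2})$, so that $\alpha T\les1$. By Duhamel's formula,
\[
\tw(\tau)=S(T)\tw(\tau-T)+i\int_0^TS(r)\big[b''\ts(\tau-r)\big]dr .
\]
By \eqref{M1} and \eqref{M2} this gives $e^{\alpha\tau}\tw(\tau)=S(T)f_1+O(k^\eta/\tau)$, with a continuous function $f_1$ such that $|f_1|\les B^2$.

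Let $n\ge2$. On the line $\Im c=K_n/T$, with $K_n$ large, we have $B\le\rho_k$, and repeated use of Lemma \ref{Airy} gives $|A_c^{-n-1}f_1|\les\rho_k^2m^{-n-1}$. On this line $m\gtrsim|\Re c-b|+T^{-1}+\ep^{1/3}|b'|^{2/3}$. Laplace inversion yields
\[
|S(T)f_1|\les T^{-n}\int\big(B^2m^{-n-1}+m^{-n}\big)|dc|\les B^2\lb\ep|b'|^2T^3\rb^{-n/3}+T^{-1}.
\]
Now $\alpha\tau=\sigma\sqrt\nu\,t+\sigma_0\sqrt\ep\,\tau$, and $e^{-\sigma_0\sqrt\ep\tau}$ absorbs any power of $\tau/T\le2+\sqrt\ep\,\tau$. Also $\ep\tau^3\ge\nu t^3$. We conclude that
\begin{equation}\label{M3}
|\tw|\les_N\big(B^2\lb\nu|b'|^2t^3\rb^{-N}+k^\eta\tau^{-1}\big)e^{-\sigma\sqrt\nu t}.
\end{equation}

\subsection{Summation over the modes}
For $t\le1$ the theorem follows from the $H^2$ energy estimate for \eqref{NS}, which is uniform in $\nu$. Let $t\ge1$. Decrease $\theta$ so that $\theta<s-5/2$. This does not affect $\nu_0$, because Proposition \ref{LAP} does not involve $\theta$.

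Expand the $k$-th mode $\omega_{0k}$ of the data in a Fourier series in $y$. The Cauchy--Schwarz inequality gives
\[
\|\omega_{0k}\|_{(k)}\les k^{5/2-s}M_k,\qquad\text{where }\ \sum_kM_k^2\les\|\omega_0\|_{H^s}^2 .
\]
Recall that $\tau=kt$. For $\psi$, $u^y$, $u^x$ and the last term in \eqref{M3}, the resulting sums over $k$ are bounded by $\sum k^{-1}M_k\les\|\omega_0\|_{H^s}$. For the first term in \eqref{M3} we use
\[
\sum_{k\ge1}\min(|b'|,1/k)^4k^{5-2s}\les
\begin{cases}|b'|^4,&s>3,\\|b'|^4\log(2+1/|b'|),&s=3.\end{cases}
\]
This proves Theorem \ref{main} for $\nu>0$. At a fixed time the solutions are bounded in $H^2$ and converge in $L^2$ as $\nu\to0$, so they converge uniformly. Hence the theorem and \eqref{M1}--\eqref{M2} also hold for $\nu=0$. \qed

\section{Proof of the limiting absorption principle (I): the constant weight}\label{sL1}

\subsection{Liouville theorems for the parabolic profile}

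\begin{lemma}\label{Liou}
Let $b(y)=\beta y^2/2$ on $\R$, with $\beta\neq0$.

(a) If $k\in[0,\infty)$ and $\Im c\ge0$, then every bounded solution $U\in H^1_{\rm loc}(\R\setminus S_c)$ of \eqref{Ray} vanishes.

(b) Let $\ep>0$ and $\Im c>-\frac52\sqrt{\ep|\beta|}$. Suppose that $U$, $\Omega=U''$ and $\Omega'/\lb y\rb$ are bounded, and that $A_c\Omega=\beta U$. Then $U=0$.
\end{lemma}

\begin{proof}
(a) Put $\mathcal V=2/(y^2-2c/\beta)$. Away from the poles of $\mathcal V$,
\[
(|U|^2)''\ge2|U'|^2+2\Re\mathcal V\,|U|^2 .
\]
So $|U|^2$ is bounded and convex near $\pm\infty$. It follows that $U'\in L^2$ there, and that $\overline UU'\to0$ along sequences tending to $\pm\infty$.

If $c/\beta$ is real and negative, then $|U|^2$ is convex on $\R$, hence constant, hence zero. If $c=0$, then on each half line $|U|^2$ is non-increasing in $|y|$ and $(|U|^2)''\ge4|U|^2/y^2$. This is compatible with boundedness at $0$ only if $U=0$.

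In the remaining cases, multiply \eqref{Ray} by $\overline U$, integrate, and take the imaginary part. If $\Im c>0$ this gives $U=0$. If $2c/\beta=z^2$ with $z>0$, it gives $U(\pm z)=0$, and then $U=0$ for $|y|\ge z$ by convexity. By Hardy's inequality $U\in H^2_{\rm loc}$, so $U'(z)=0$. Since $|U''|\les|U|/|y-z|$ near $z$, Gronwall's inequality gives $U=0$ near $z$, and hence on $(-z,z)$.

(b) Multiply the equation by $\overline\Omega$, integrate over $[-R,R]$, and take the real part. This gives $\int_{-R}^Ry^2|\Omega|^2\les R$ for $R\geq1$, so $\Omega\in L^2$. For $\xi\ne0$ the function $v=\widehat\Omega=-\xi^2\widehat U$ solves
\begin{equation}\label{mu}
-v''+\frac2{\xi^2}v+\mu^2\xi^2v=\frac{2c}\beta v,\qquad\mu^2=-\frac{2i\ep}\beta,\quad\Re\mu>0 .
\end{equation}
On each half line, the solutions that are square integrable at $0$ are the multiples of
\[
\xi^2e^{-\mu\xi^2/2}\,{}_1F_1\Big(\frac54-\frac c{2\beta\mu};\frac52;\mu\xi^2\Big).
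\]
We have $|\arg\mu|=\pi/4$. By the asymptotics of Kummer's function \cite[\S13.7]{DLMF}, this solution grows exponentially unless $c=(4n+5)\beta\mu/2$ for an integer $n\ge0$. These values are excluded, because $\Im(\beta\mu)=-\sqrt{\ep|\beta|}$. So $\Omega=0$, and the equation gives $U=0$.
\end{proof}

\subsection{The compactness argument}
Suppose that Proposition \ref{LAP}(i) is false for all $\nu_0,\sigma_0$. Then there is a sequence, whose index we suppress, along which
\[
\nu\to0,\qquad\sigma_0\to0,\qquad\|(U,\Omega)\|_{X_1}=1,\qquad(G,F)=\cP(U,\Omega)\to0\ \text{ in }Z_1\times Y_1 .
\]
We pass to subsequences freely. By Lemma \ref{apriori} there are points $y_0$ with
\begin{equation}\label{nonzero}
|U(y_0)|+\sqrt\ep\,|\Omega(y_0)|\gtrsim1 .
\end{equation}

\subsubsection{The non-concentrated case}\label{noncon}
Assume that $\rho(y_0)\gtrsim1$. Then $\sqrt\ep|\Omega(y_0)|\le\sqrt\ep/m(y_0)\to0$, so $|U(y_0)|\gtrsim1$. Since $|U|\le\rho_k/\rho$, the frequency $k$ is bounded, and we may take it to be constant. Let $c\to c_*$. Then $\Im c_*\ge0$.

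On compact subsets of $\T_\tp\setminus S_{c_*}$ we have $\rho\approx1$, and $U$ is bounded in $H^1$ by Lemma \ref{spaces}(b). So $U$ converges there uniformly to a bounded function $U_*\ne0$. Locally on $\{b\neq c_*\}$, both $\Omega$ and $U''$ are bounded, and $F,G\to0$ uniformly. Hence on that set $U\to U_*$ in $C^1_{\rm loc}$ and $(b-c_*)\Delta_kU_*=b''U_*$.

We now verify \eqref{jump} at a simple root $z_*$ of $b=c_*$. This root is a limit of critical layers $z$, and $h=m(z)/\rho(z)\to0$. For fixed small $r$ and large $R$,
\begin{equation}\label{j1}
U'(z+r)-U'(z-r)=\int_{z-r}^{z+r}(\Omega+G+k^2U)=\int_{z-Rh}^{z+Rh}\Omega+O(R^{-1}+r^{1/2})+o(1).
\end{equation}
Here we used \eqref{cancel}, the cancellation conditions on $F$ and $G$, the $C^{1/2}$ bound on $U$, and $\int_Dq_z^{-1}=O(1/R)$.

The functions $h\Omega(z+hx)$ are $O(\lb x\rb^{-1})$. So they converge weakly on compact sets to a solution $W\in L^2(\R)$ of
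\[
i\ep_1W''+\big(b'(z_*)x-i\alpha_1\big)W=F_*,\qquad F_*:=b''(z_*)U_*(z_*).
\]
Here $\ep_1=\lim\ep/h^3\ge0$ and $\alpha_1=\lim\Im c/h$. By the definition of $m(z)$, these limits are finite and not both zero. Moreover $\alpha_1\ge0$, since $\sqrt\ep/h\to0$.

For $\xi\ne0$, the transform $\widehat W(\xi)=\int We^{-ix\xi}dx$ solves $b'(z_*)\widehat W'=(\ep_1\xi^2+\alpha_1)\widehat W$. At $\xi=0$ it jumps by $-2\pi iF_*/b'(z_*)$. Being in $L^2$, it vanishes where $b'(z_*)\xi>0$. Therefore
\[
\lim_{R\to\infty}\int_{-R}^RW=\tfrac12\big(\widehat W(0+)+\widehat W(0-)\big)=i\pi F_*/|b'(z_*)| .
\]
Pass to the limit along the sequence in \eqref{j1}, and then let $R\to\infty$ and $r\to0$. We obtain \eqref{jump}. Thus $U_*$ is a Rayleigh mode, contrary to Assumption \ref{As}.

\subsubsection{The concentrated case}\label{con}
Assume that $\varrho:=\rho(y_0)\to0$. Then $|y_0-y_j|+\delta_j\les\varrho$ for some $j$. In the coordinates at $y_j$ we replace
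\[
(U,\Omega,b,c,\ep,k)\quad\text{by}\quad\big(U(\varrho\,\cdot),\ \varrho^2\Omega(\varrho\,\cdot),\ \varrho^{-2}b(\varrho\,\cdot),\ c/\varrho^2,\ \ep/\varrho^4,\ k\varrho\big).
\]
The system, the norms and \eqref{nonzero} are invariant under this rescaling. The new profiles converge to $\beta y^2/2$, and the new points $y_0$ are bounded and satisfy $\rho(y_0)=1$. The new parameters converge to $c_*\in\mathbb C$, $\ep_*\in[0,1]$ and $k_*\in[0,\infty]$. By \eqref{range}, $\Im c_*\ge-\sigma\sqrt{\ep_*}$. If $k_*>0$, the original $k$ tends to infinity, and so $\Im c_*\ge0$.

If $\ep_*=0$, the argument of Section \ref{noncon} is local and applies without change. It shows that $k_*<\infty$, and it produces a nonzero bounded solution of \eqref{Ray} for the parabola. This contradicts Lemma \ref{Liou}(a).

Let $\ep_*>0$. Then $\Omega$ is locally bounded in $W^{2,\infty}$. The same is true of $U$ if $k_*<\infty$, while $U\to0$ uniformly if $k_*=\infty$. We obtain a limit $(U_*,\Omega_*)\ne0$ with $|U_*|\le1$, $|\Omega_*|\les\lb y\rb^{-2}$, $|\Omega_*'|\les\lb y\rb^{-1}$ and
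\[
i\ep_*\Omega_*''+(\beta y^2/2-c_*)\Omega_*=\beta U_* .
\]
If $k_*<\infty$, then also $\Omega_*=\Delta_{k_*}U_*$. The case $k_*=0$ contradicts Lemma \ref{Liou}(b), because $\sigma<\sigma_*$. If $k_*>0$, then either $U_*=\Delta_{k_*}^{-1}\Omega_*\in H^2(\R)$ or $U_*=0$, so $\int U_*\overline{\Omega_*}$ is real. Multiplying the equation by $\overline{\Omega_*}$ and taking the imaginary part gives
\[
\ep_*\|\Omega_*'\|_2^2+\Im c_*\,\|\Omega_*\|_2^2=0 .
\]
Hence $\Omega_*=0$ and $U_*=0$. This contradiction proves Proposition \ref{LAP}(i). \qed

\section{Proof of the limiting absorption principle (II): the quadratic weight}\label{sL2}

Suppose that Proposition \ref{LAP}(ii) is false for all $\nu_0,\sigma_0$. Then along a sequence with $\nu,\sigma_0\to0$ we have $\cP(U,\Omega)=(0,F)$ and
\[
\|(U,\Omega)\|_{X_{\rho_k^2}}=1,\qquad\|F\|_{Y_{\rho_k^2}}+\int_{\{k\rho\le1\}}|F|\rho^{-3}dy\to0 .
\]
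Since $\|F\|_{Y_1}\le k^{-2}\|F\|_{Y_{\rho_k^2}}$, part (i) gives
\begin{equation}\label{outer}
\|U\|_\infty+\|m\Omega\|_\infty=o(k^{-2}).
\end{equation}
By Lemma \ref{apriori} there are points $y_0$ at which $|U|+\sqrt\ep|\Omega|\gtrsim\rho_k^2$. With $\varrho=\rho(y_0)$, the bound \eqref{outer} forces $k\varrho\to0$. So $|y_0-y_j|+\delta_j\les\varrho$ for some $j$, and we use the coordinates at $y_j$.

\subsection{The intermediate scales}
We claim that if $\kappa\to0$ sufficiently slowly along the sequence, then
\begin{equation}\label{neck}
|U(y)|\les\delta_j^2+o(1)\,y^2\qquad\text{for }|y|\le\kappa/k .
\end{equation}
Fix a large constant $R_0$. For $|y|\le R_0\delta_j$ the claim follows from $|U|\le\rho^2$. We treat $R_0\delta_j\le y\le\kappa/k$; negative $y$ are handled in the same way. On this interval $\rho_k=\rho\approx y$ and $m\approx|b-c|\approx y^2$. Therefore
\[
|U|\les y^2,\qquad|U'|\les y,\qquad|\Omega|\les1,\qquad|\Omega'|\les y/\sqrt\ep .
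\]
To remove the viscous term, put $W=U+i\ep\Omega/(b-c)$. Since $\ep\le\delta_j^4$, we have $|W-U|\les\delta_j^2$ and $|W'|\les y$. The system gives
\[
W''=k^2U+\frac{F+b''U}{b-c}+2i\ep\Omega'\Big(\frac1{b-c}\Big)'+i\ep\Omega\Big(\frac1{b-c}\Big)''.
\]
The last two terms are $O(\delta_j^2/y^2)$, and $b''/(b-c)=2y^{-2}+O(y^{-1}+\delta_j^2y^{-4})$. Hence $H=W/y^2$ satisfies
\[
|(y^4H')'|=|y^2W''-2W|\les|F|+\delta_j^2+ky^3 .
\]
At $y=R_0\delta_j$ we have $y^4H'=O(\delta_j^3)$. It follows that
\[
|H'(y)|\les y^{-4}\int_{R_0\delta_j}^y|F|+\delta_j^2y^{-3}+k .
\]
Integrating once more and using Fubini's theorem,
\[
|H(y)-H(\kappa/k)|\les\int_{\{k\rho\le1\}}|F|\rho^{-3}+\frac{\delta_j^2}{y^2}+\kappa .
\]
By \eqref{outer} and $k\delta_j\to0$, we have $H(\kappa/k)=o(1)\kappa^{-2}$. This tends to zero if $\kappa\to0$ slowly enough, which proves \eqref{neck}. We may also arrange that $k\varrho/\kappa\to0$.

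\subsection{Conclusion}
Divide $(U,\Omega)$ by $\varrho^2$ and rescale as in Section \ref{con}. Now $k_*=0$, and the weight becomes the square of the rescaled $\rho_k$. On each compact set used in Sections \ref{noncon} and \ref{con}, this weight is comparable to $1$. So we again obtain a nonzero limit. By \eqref{neck} and $\delta_j\les\varrho$, the limit $U_*$ is \emph{bounded}.

If $\ep_*=0$, this contradicts Lemma \ref{Liou}(a). If $\ep_*>0$, the bound in $X_{\rho_k^2}$ shows that $\Omega_*$ and $\Omega_*'/\lb y\rb$ are bounded, and we contradict Lemma \ref{Liou}(b). The proof of Proposition \ref{LAP} is complete. \qed

\section{Proof of Theorem \ref{sharp}}\label{sSharp}

By linearity we may use complex data. In parts (a), (c) and (d) we have $\nu=0$, $\tw$ is bounded, and $\|\ts(\tau)\|_\infty=O(\lb\tau\rb^{-2})$, either by hypothesis or by Theorem \ref{main}. Then $\psi_c=i\int_0^\infty e^{ic\tau}\ts\,d\tau$ is bounded and continuous on $\{\Im c\ge0\}\times\T_\tp$. Where $b\neq c$ it satisfies
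\begin{equation}\label{div}
\big[(b-c)\psi_c'-b'\psi_c\big]'=f+k^2(b-c)\psi_c .
\end{equation}
In particular $\psi_c''=O(1/|b-c|)$. So $\psi_c'$ grows at most logarithmically at a simple root, uniformly as $\Im c\downarrow0$.

\subsection{Necessity of the assumption}
If $b'(y_0)=b''(y_0)=0$, then $|\tw(\tau,y_0)|$ is constant in time, contrary to \eqref{T3}. So the critical points are non-degenerate.

Suppose that $\phi$ is a Rayleigh mode for $(k,c)$. Let $f$ be smooth and supported in $\{b\ne c\}$. By the logarithmic bound we can pass to the limit from the upper half plane, so $\psi_c$ solves \eqref{Ray} near $\{b=c\}$. On $\{b\ne c\}$ the Wronskian $\phi\psi_c'-\phi'\psi_c$ has derivative $f\phi/(b-c)$. It has no jump at simple roots, by \eqref{jump}. It vanishes near $S_c$, since bounded solutions are proportional on each side. Therefore $\int f\phi/(b-c)=0$ for all such $f$, and $\phi=0$. This proves (a).

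\subsection{The damping estimate}
Take $k=1$, $h=\nu^{1/4}$, and a critical point with $\frac52|\beta|^{1/2}=\sigma_*$. With $\mu$ as in \eqref{mu}, the Gaussian $U=e^{-y^2/(2\mu)}$ satisfies
\[
i\nu U''''+(\beta y^2/2-c_0)U''=\beta U,\qquad c_0=\tfrac52\beta\mu,\qquad\Im c_0=-\sigma_*\sqrt\nu .
\]
Let $U_1=\chi(y/r_0)U$, $\phi=\Delta_1U_1/b''$ and $I(\tau)=\int\tw\,\phi\,dy$. Then
\[
iI'-c_0I=\int\tw\,\big(i\nu\phi''+(b-c_0)\phi-U_1\big)dy .
\]
By Taylor expansion of $b$, the expression in parentheses is $O(he^{-y^2/(Ch^2)})$.

Let $f$ be smooth with $f(0)=f'(0)=0$. Fix $R>0$ and put $t=R/\sqrt\nu$. For $\tau\le t$, Theorem \ref{main} gives $|\tw|\les_f y^2+\lb\tau\rb^{-1}$. Hence, as $\nu\to0$,
\[
I(t)=e^{-ic_0t}I(0)+O_{f,R}(h^2|\log h|),\qquad I(0)=\int U_1\,\Delta_1(f/b'')=\sqrt{2\pi\mu}\,\big(f''(0)/\beta+o(1)\big).
\]
Also $|I(t)|=|\int\ts\,\Delta_1\phi|\les h^{-3}\|\ts(t)\|_\infty$ and $|\mu|\approx h^2$. Therefore
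\[
\liminf_{\nu\to0}\ t^2e^{\sigma_*\sqrt\nu t}\|\psi(t)\|_\infty\gtrsim R^2|f''(0)|,
\]
with a constant independent of $R$ and $f$. This excludes any rate $o(t^{-2})$. Letting $R\to\infty$ excludes $\sigma=\sigma_*$. Finally, $f''(0)$ is not bounded by $\|f\|_{H^{5/2}}$ on this class of functions, which excludes $s=5/2$. This proves (b).

\subsection{The depletion estimate}
Let $f_k=y^2\chi(ky/r_0)$. Then $\|f_k\|_{(k)}\les1$ and $\|e^{ikx}f_k\|_{H^3}\approx k^{1/2}$. For small $z_+=z>0$ put $c=b(z)$, and let $z_-=-z+O(z^2)$ be the other nearby root of $b=c$. Integrating the equation in time gives
\[
\omega_k^\pm:=\lim_{\tau\to\infty}e^{ic\tau}\tw(\tau,z_\pm)=f_k(z_\pm)+b''(z_\pm)\psi_c(z_\pm),
\]
and $|\omega_k^\pm|\les z^2$ by \eqref{M2}.

Let $k\le z^{-1/2}$. In Step 1 of Proposition \ref{SDF} we now have $e_0=e_1=0$. So \eqref{V0} gives $|\psi_c|\les\rho^2(1+|\log k\rho|)$ for $|y|\le r_0/k$. Letting $\nu\to0$ and then $\Im c\downarrow0$, we find that $k^2|\psi_c|\les kz\le z^{1/2}$ on $[z_-,z_+]$. Integration of \eqref{div} over this interval gives
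\[
b'(z_-)\psi_c(z_-)-b'(z_+)\psi_c(z_+)=\big(\tfrac23+o(1)\big)z^3 .
\]
Since $b'(z_\pm)/b''(z_\pm)=\pm z(1+o(1))$, we conclude that
\[
\omega_k^++\omega_k^-=\big(\tfrac43+o(1)\big)z^2\qquad\text{as $z\to0$, uniformly for }k\le z^{-1/2}.
\]
The case $k=1$ proves the first claim in (c). For the second, take $\omega_0=\sum_{k\le z^{-1/2}}k^{-1}e^{ikx}f_k$. Then $\|\omega_0\|_{H^3}^2\approx\log(1/z)$, while
\[
\lim_{t\to\infty}\big|\omega(t,ct,z_+)+\omega(t,ct,z_-)\big|\approx z^2\log(1/z).
\]
So the claim holds at one of the two points $z_\pm$. This proves (c).

\subsection{The regularity of the shear flow}
We use a form of the classical Rayleigh--Fj{\o}rtoft argument.

\begin{lemma}\label{example}
Suppose that $b\in C^4$ has non-degenerate critical points, and that $b''=-\mathcal Kb$ with a continuous function $0<\mathcal K<1$. Then Assumption \ref{As} holds. In particular it holds for $b=\cos(2\pi ny/\tp)$ when $n\geq1$ is an integer and $2\pi n<\tp$.
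\end{lemma}

\begin{proof}
A mode $\phi$ would satisfy
\[
0<\int|\phi'|^2+(k^2-\mathcal K)|\phi|^2=\int\frac{c\,\mathcal K|\phi|^2}{b-c-i0}.
\]
So $c\ne0$. If $\Im c>0$, the imaginary part gives $\int\mathcal Kb|\phi|^2|b-c|^{-2}=0$. The right side is then negative, a contradiction.

If $c$ is real, the imaginary part gives $\phi=0$ on $\{b=c\}$. The same identity then holds on the set $\{b/c<1\}$, where its right side is non-positive. Hence $\phi=0$ on this set, which is nonempty because $b$ changes sign. Every point of $S_c$ is a strict local maximum of $b/c$, so the endpoints of each component of $\{b/c>1\}$ are simple roots. As in Lemma \ref{Liou}(a), $\phi$ vanishes on these components too.
\end{proof}

Let $\kappa=2\pi/\tp<1$ and $b=\cos\kappa y+\varphi$. Here $\varphi$ is odd, supported near $0$ and small in $C^4$, with $\varphi'(0)=\varphi'''(0)=0$. Near $0$ we let $\varphi''''$ be a positive multiple of $\operatorname{sgn}(y)/\log(1/|y|)$. Then $b$ has two critical points and satisfies Assumption \ref{As}, by Lemma \ref{example}. In this argument we do not normalize $b(0)=1$ to zero.

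Take $k=1$ and $f=\kappa^2\cos\kappa y$, and suppose that both bounds in (d) hold. By interpolation, $|\p_y\ts|\les\lb\tau\rb^{-1}$ and $|\p_y\ts(\tau,0)|\les\lb\tau\rb^{-3/2}$. For $c=1+ih^2$ and $h\to0$, it follows that $\psi_c$ is bounded in $C^{1/2}$, and that
\begin{equation}\label{c4}
\psi_c'(0)=C_1+O(h)
\end{equation}
for some constant $C_1$. Put $q=b-c$. Since $f+b''=\varphi''$, equation \eqref{div} gives
\[
\Big(\frac{\psi_c-1}q\Big)'=\frac1{q^2}\Big(-ih^2\psi_c'(0)+\varphi'(y)+\int_0^yq\psi_c\Big).
\]
Integrate over a small fixed interval $[-r,r]$. The left side contributes $O(1)$. So does the last term on the right, because $q$ is even up to $O(y^4)$ and $\psi_c=\psi_c(0)+O(|y|^{1/2})$. Since $\varphi'\approx|y|^3/\log(1/|y|)$, we also have
\[
\Big|\int_{-r}^rq^{-2}\Big|\approx h^{-3},\qquad\Big|\int_{-r}^r\varphi'q^{-2}\Big|\approx\log\log(1/h).
\]
Hence $|\psi_c'(0)|\approx h\log\log(1/h)$. This contradicts \eqref{c4} for every value of $C_1$, and proves (d). \qed

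\end{document}
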